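\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Spec}{\mathfrak{Sp}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Maximal heights without maximal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, relative to a measurable cardinal, the largest height of a transitive model of a theory can fail to be the height of any maximal transitive model, and that this cannot happen under $\GCH$. This answers a question of Bilinsky and Hayut. We also prove their conjecture on the consistency strength of $\Spec^*=\omega_1$, and find the exact strength of two related statements.
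\end{abstract}
\maketitle

\section{Introduction}
A transitive model can be as large as possible in two senses. Its theory may have no taller transitive model, or the model itself may have no non-trivial elementary embedding into a transitive model. Bilinsky and Hayut \cite{BH} denote the corresponding classes of heights by $S$ and $\Spec$, and their generically absolute versions by $S^*$ and $\Spec^*$ (see Section \ref{sec:def}).

They prove that in the absence of an inner model with a measurable cardinal, each member of $S$ is the largest height of a maximal model of some theory, and they ask whether the hypothesis can be removed \cite[Theorem 9, Question 13]{BH}. We show that the conclusion holds under $\GCH$, whatever large cardinals exist (Theorem \ref{thm:zfc}). Our main result, Theorem \ref{thm:main}, is that it can nevertheless fail, and that one measurable cardinal suffices for this. So its failure is equiconsistent with a measurable cardinal.

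The counterexample lies just above a weakly measurable cardinal, a notion due to Schanker \cite{Schanker}. The closest earlier construction is that of Cody, Gitik, Hamkins and Schanker \cite{CGHS}, who make the least weakly compact cardinal weakly measurable, and we follow their plan for lifting embeddings. The new task is to arrange that the transitive models of the theory of $V_\kappa$ have heights bounded below $\kappa^{++}$.

In the last two sections we close three gaps in consistency strength which were left in \cite{BH}. The statement $\Spec^*=\omega_1$ is equiconsistent with a remarkable cardinal, as predicted in \cite[Conjecture 23]{BH}. The statement $S^*=\omega_1$, which was placed between a $\kappa$-inaccessible cardinal $\kappa$ and ``$\Ord$ is Mahlo'' in \cite[Corollary 30]{BH}, is equiconsistent with a reflecting cardinal. Finally, the Erd\H{o}s cardinals in \cite[Theorem 31]{BH} can be replaced by sharps. It follows that all ordinals are $\Spec^*$-evasive if and only if every set of ordinals has a sharp, which answers \cite[Question 40]{BH}.

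\section{Definitions}\label{sec:def}
As in \cite{BH}, the letter $T$ denotes a theory in the language $\{\in,A\}$ which contains $V=L[A]$, so that its transitive models have the form $L_\alpha[A]$. The \emph{height} of a transitive model $M$ is $M\cap\Ord$. We call $M$ \emph{maximal} if its only elementary embedding into a transitive model is $id\colon M\to M$. All generic extensions are by set forcing.

\begin{definition}[\cite{BH}]
An ordinal $\alpha$ is in $S$ if it is the largest height of a transitive model of some $T$. It is in $S^*$ if $T$ can be chosen so that this remains true in all generic extensions.

$\Spec_T$ is the class of heights of maximal models of $T$, and $\Spec=\bigcup_T\Spec_T$. We write $\Spec_{max}$ for the set of ordinals of the form $\max\Spec_T$. Finally, $\Spec^*$ is the class of heights of models $L_\alpha[A]$ which are maximal in all generic extensions.
\end{definition}

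All countable ordinals belong to $S^*$ and to $\Spec^*$ \cite[Section 2]{BH}.

\begin{lemma}\label{lem:trivial}
An elementary embedding $j\colon L_\alpha[A]\to L_\alpha[A']$ which fixes every ordinal is trivial.
\end{lemma}
\begin{proof}
We have $j(L_\xi[A])=L_\xi[A']$ for $\xi<\alpha$. Suppose that $L_\xi[A]=L_\xi[A']$ and that $j$ fixes this set pointwise. Then $A$ and $A'$ agree on it, so the next levels are equal, and $j$ fixes each member of the next level. The lemma follows by induction.
\end{proof}

It is convenient to work with \emph{ordinal structures}. These are structures $\fA=(\alpha,<,R_n)_{n<\omega}$, where $\alpha$ is an infinite ordinal, called the height of $\fA$, and $<$ is its usual order. For a theory $\Gamma$ in such a language, let $C_\Gamma$ be the class of heights of the ordinal structures satisfying $\Gamma$.

\begin{lemma}\label{lem:coding}\leavevmode
\begin{enumerate}
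\item For every ordinal structure $\fA$ of height $\alpha$ there is a model $M_\fA=L_\alpha[A]$ in which each relation of $\fA$ is definable without parameters.
\item If a countable theory contains $\ZFC$ or $V=L[A]$, then there is $\Gamma$ such that $C_\Gamma$ is the class of infinite heights of its transitive models.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\alpha$ is a limit, let $A=\{\langle n\rangle^\frown\vec x\mid \vec x\in R_n\}$. If $\alpha=\lambda+k$ with $\lambda$ a limit, first move the relations to $\lambda$ by a definable bijection.

(2) Let $N$ be a transitive model of height $\alpha\geq\omega$. By collapsing a Skolem hull of $\alpha$, we may assume that $|N|=|\alpha|$. Put a copy of $N$ on $\alpha$, and add its rank function and the isomorphism between its ordinals and $(\alpha,<)$. Let $\Gamma$ say that the copy is an extensional model of the given theory, that the first function is strictly increasing from its membership relation to $<$, and that the second is an isomorphism as described. In any ordinal structure satisfying $\Gamma$, the copy collapses to a transitive model of the same height.
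\end{proof}

In the situation of (1), every transitive $N\equiv M_\fA$ defines an ordinal structure $\fA^N\equiv\fA$ on its ordinals, and every elementary $j\colon M_\fA\to N$ restricts to an elementary embedding of $\fA$ into $\fA^N$.

\begin{lemma}\label{lem:sup}
Let $C_\Gamma$ be non-empty and bounded, and let $\gamma=\sup C_\Gamma$. Then $\gamma\in S$. If $\sup C_\Gamma=\gamma$ in all generic extensions, then $\gamma\in S^*$.
\end{lemma}
\begin{proof}
If some $\fA\models\Gamma$ has height $\gamma$, use the theory of $M_\fA$. Otherwise, choose $\fA_\beta\models\Gamma$ of height $\beta$ for each $\beta\in C_\Gamma$. Let $\fA$ have height $\gamma$, a predicate for $C_\Gamma$, and the relations $\{(\beta,\vec x)\mid \vec x\in R_n^{\fA_\beta}\}$. In any generic extension, the height of an ordinal structure $\fB\equiv\fA$ is a limit of heights of models of $\Gamma$. So again the theory of $M_\fA$ is as required.
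\end{proof}

\section{The relation between $S$ and $\Spec$}
Let us first locate the possible counterexamples to $S\subseteq\Spec_{max}$. In the next theorem, the weak inaccessibility of $\kappa$ and the lower bound on $\gamma$ come from \cite[Lemmas 11 and 12]{BH}. We reprove them along with the upper bound.

\begin{theorem}\label{thm:zfc}
If $\gamma\in S\setminus\Spec_{max}$, then there is a weakly inaccessible cardinal $\kappa$ such that $\kappa^+<\gamma<2^\kappa$. In particular, $\GCH$ implies $S\subseteq\Spec_{max}$.
\end{theorem}
\begin{proof}
Clearly $\gamma$ is infinite. By Lemma \ref{lem:coding}(2), there is an ordinal structure of height $\gamma$ which is not elementarily equivalent to a taller one. Expand it to $\fA$ by relations which code the following objects:
\begin{itemize}
\item for each $\alpha<\gamma$, a bijection $b_\alpha\colon|\alpha|\to\alpha$ and a cofinal map from $\cf\alpha$ to $\alpha$;
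\item for each $\alpha<\gamma$ and $\nu<|\alpha|$, the transitive collapse of $b_\alpha[\nu]$;
\item for each infinite cardinal $\rho$ with $2^\rho\leq\gamma$, a list of all functions from $\rho$ to $\rho$.
\end{itemize}
The theory of $M_\fA$ has no transitive model of height above $\gamma$. As $\gamma\notin\Spec_{max}$, the model $M_\fA$ is not maximal. By Lemma \ref{lem:trivial} we obtain an elementary $j\colon\fA\to\fB$ with a critical point $\kappa$, where $\fB$ has height $\gamma$.

The cofinal maps show that $\kappa$ is a regular uncountable cardinal. If $\kappa=\nu^+$, then $\fB$ codes a map from an ordinal $\leq\nu$ onto each ordinal below $j(\kappa)$, including $\kappa$, which is impossible. So $\kappa$ is weakly inaccessible.

Let $\alpha=j(\kappa)<\gamma$, and suppose that $|\alpha|=\kappa$. For each $\nu<\kappa$, the structure $\fA$ codes an isomorphism of $b_\alpha[\nu]$ with an ordinal below $\kappa$. By elementarity, $b^\fB_{j(\alpha)}[\kappa]$ has order type less than $j(\kappa)=\alpha$. But this set is $j[\alpha]$. Hence $\kappa^+\leq j(\kappa)<\gamma$.

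Finally, suppose that $2^\kappa\leq\gamma$. Then all functions from $\kappa$ to $\kappa$ are definable in $\fA$ from parameters, so $j$ acts on them, and $\{X\subseteq\kappa\mid\kappa\in j(X)\}$ is a non-principal $\kappa$-complete ultrafilter. An iterated ultrapower which moves $\kappa$ above $\gamma$ sends any transitive model of height $\gamma$ to a taller one with the same theory. This contradicts $\gamma\in S$.
\end{proof}

The smallest gap which Theorem \ref{thm:zfc} leaves is $\kappa^+<\gamma<\kappa^{++}=2^\kappa$, and a counterexample can occur there.

\begin{theorem}\label{thm:main}
Assume that $V=L[U]$, where $U$ is a normal measure on $\kappa$. There is a generic extension in which $\kappa$ is inaccessible, $2^\kappa=\kappa^{++}$, and
\[ S\cap[\kappa,\kappa^{++})\neq\emptyset,\qquad \Spec\cap[\kappa,\kappa^{++})=\emptyset. \]
\end{theorem}

\begin{corollary}
Each of the statements $S\not\subseteq\Spec$ and $S\not\subseteq\Spec_{max}$ is equiconsistent with the existence of a measurable cardinal.
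\end{corollary}
\begin{proof}
The first statement implies the second, and the second yields an inner model with a measurable cardinal by \cite[Theorem 9]{BH}. Theorem \ref{thm:main} closes the circle.
\end{proof}

We prove Theorem \ref{thm:main} in the next two sections. We will add a structure on the Mahlo cardinals below $\kappa$ which cannot exist on a long closed set of ordinals. In a sufficiently tall model, the Mahlo cardinals of the core model contain such a closed set, namely critical points of the iteration of $U$. This will give a member of $S$.

\section{Descending systems}
Let $\Lambda_\beta$ be the set of finite sequences of ordinals below $\beta$, with the Kleene--Brouwer order: $s\lhd t$ if $s$ properly extends $t$, or $s(n)<t(n)$ at the first place $n$ where they differ. This is a linear order with largest element $\emptyset$, and it well-orders the sequences of any fixed length. The \emph{cone} of $s$, that is $\{s^\frown u\mid u\in\Lambda_\beta\}$, is a convex copy of $\Lambda_\beta$ with largest element $s$.

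\begin{lemma}\label{lem:interval}
Let $\beta$ be an infinite cardinal and let $s\lhd t$ in $\Lambda_\beta$. Every suborder of size less than $\beta$ of any $\Lambda_\theta$ embeds into the open interval $(s,t)$ of $\Lambda_\beta$.
\end{lemma}
\begin{proof}
By collapsing the set of entries, such a suborder embeds into $\Lambda_\beta$, and so into any cone. Write $s=u^\frown\langle\nu\rangle$. The interval $(s,t)$ contains the cone of $u^\frown\langle\nu+1,0,\dots,0\rangle$, provided that the number of zeros exceeds the length of $t$.
\end{proof}

For functions $f,g$ on a limit ordinal $\alpha$, write $f\lhd^*g$ if $f(\xi)\lhd g(\xi)$ for all sufficiently large $\xi<\alpha$.

\begin{definition}
A \emph{descending system} on a set $X$ of limit ordinals is a sequence $\langle g_\alpha\mid\alpha\in X\rangle$, where $g_\alpha$ maps $\alpha$ to finite sequences of ordinals, and $g_\beta\restriction\alpha\lhd^*g_\alpha$ for all $\alpha<\beta$ in $X$.

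An ordinal $\mu$ is an \emph{obstruction} if there is no descending system on the set of all limit ordinals below $\mu$.
\end{definition}

Being a descending system is absolute, so an obstruction remains one in every transitive model of $\ZFC$ to which it belongs.

\begin{lemma}\label{lem:obstruction}\leavevmode
\begin{enumerate}
\item There is an obstruction below every measurable cardinal.
\item If $\mu$ is an obstruction and $\langle c_i\mid i<\mu\rangle$ is increasing and continuous, then no set containing all the $c_i$ carries a descending system.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\kappa$ be measurable, and suppose that $\langle g_\alpha\rangle$ is a descending system on the limit ordinals below $\kappa$. For $\alpha<\beta$, choose $c(\alpha,\beta)<\alpha$ at which $g_\beta$ is below $g_\alpha$. By Rowbottom's theorem for regressive functions, $c$ has a constant value $\xi$ on the pairs from a set $X$ in a normal measure. For infinitely many $\alpha\in X$ the sequences $g_\alpha(\xi)$ have the same length, and they give an infinite descending sequence in a well-order. Thus $\kappa$ is an obstruction. It remains one in the ultrapower, so there is an obstruction below $\kappa$.

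(2) Given such a system, put $g'_i(l)=g_{c_i}(c_l)$ for limit $i<\mu$ and $l<i$. By continuity, $\langle g'_i\rangle$ is a descending system.
\end{proof}

Let $K$ be the Dodd--Jensen core model. We use the following standard properties of it, see \cite{DoddJensen,Dodd}.

\begin{fact}\label{fact:K}\leavevmode
\begin{enumerate}
\item $K$ is not changed by set forcing. If $N$ is a transitive model of $\ZFC$ and $\omega_1\in N$, then $K^N\subseteq K$. If $\kappa$ is inaccessible, then $K^{V_\kappa}=K\cap V_\kappa$.
\item If $V=L[U]$, then $K$ is the intersection of the iterated ultrapowers $M_i$ of $V$ by $U$. Hence $K\cap V_{\kappa_i+1}=M_i\cap V_{\kappa_i+1}$, where $\kappa_i$ is the measurable cardinal of $M_i$.
\end{enumerate}
\end{fact}

From now until the end of Section \ref{sec:forcing}, assume that $V=L[U]$, where $U$ is a normal measure on $\kappa$. In particular, $\GCH$ holds. Let $\mu<\kappa$ be the least obstruction, and let $E$ be the set of Mahlo cardinals in $(\mu,\kappa]$. Both $\mu$ and $E$ are always computed in $V$.

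\begin{lemma}\label{lem:bound}
Let $W$ be a generic extension of $V$ with no new $\mu$-sequences of ordinals, in which $\kappa$ is inaccessible and $E\cap\kappa$ carries a descending system with values in $\Lambda_\kappa$. Then $S\cap[\kappa,\kappa^{++})\neq\emptyset$ in $W$.
\end{lemma}
\begin{proof}
Work in $W$, where $\mu$ is still the least obstruction. Let $\Sigma$ be $\ZFC$ together with the following sentence:
\begin{quote}
There is an obstruction, and if $\nu$ is the least one, then for every $\beta$ the set of Mahlo cardinals of $K$ in $(\nu,\beta)$ carries a descending system.
\end{quote}
The model $W_\kappa$ computes $\mu$ correctly, since the set of entries of a descending system can be collapsed. By Fact \ref{fact:K}, its core model is $V_\kappa$. So $W_\kappa\models\Sigma$.

Suppose that $N\models\Sigma$ is transitive, of height greater than $\kappa_\mu$. The least obstruction of $N$ is at most $\mu$. Each $\kappa_i$ for $i<\mu$ is Mahlo in $K$, and so in $K^N\subseteq K$. Thus $N$ has a descending system on a set which contains the continuous sequence $\langle\kappa_i\mid i<\mu\rangle$. This contradicts Lemma \ref{lem:obstruction}(2).

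The supremum of the heights of the transitive models of $\Sigma$ therefore lies in $[\kappa,\kappa_\mu]$. It belongs to $S$ by Lemmas \ref{lem:coding} and \ref{lem:sup}. Finally, $|\kappa_\mu|\leq 2^\kappa=\kappa^+$ holds in $V$.
\end{proof}

\section{Adding a descending system}\label{sec:forcing}
We must now produce $W$ as in Lemma \ref{lem:bound} in which all models of size $\kappa$ or $\kappa^+$ have non-trivial embeddings. The basic step adds a $\lhd^*$-increasing chain of functions, in the manner of Hechler \cite{Hechler}.

Let $\beta\in E$. Until the end of Lemma \ref{lem:Q}, we work in a generic extension in which all members of $E\cap(\beta+1)$ are inaccessible, and we fix a descending system $\langle g_\alpha\mid\alpha\in E\cap\beta\rangle$ with values in $\Lambda_\beta\setminus\{\emptyset\}$.

Call $u\colon\delta\to\Lambda_\beta\setminus\{\emptyset\}$, where $\delta\leq\beta$, \emph{low} if $u\restriction\alpha\lhd^*g_\alpha$ for all $\alpha\in E\cap\beta$ with $\alpha\leq\delta$. We will use repeatedly that an end extension of a low function is low, provided that its new values are pointwise $\unlhd$ those of some low function.

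\begin{lemma}\label{lem:room}
Let $\delta<\beta$. There is a low function on $\delta$. Moreover, for every low $u$ on $\delta$ there is a low $v$ on $\delta$ such that $u(\xi)\lhd v(\xi)$ for all $\xi<\delta$.
\end{lemma}
\begin{proof}
We prove both statements by induction on $\delta$. The successor step is clear, as $\Lambda_\beta\setminus\{\emptyset\}$ has no largest element.

If $\delta\notin E$ is a limit, there is a club $C\subseteq\delta$ which contains $0$ and is disjoint from $E$. For consecutive $c<c'$ in $C$, use on $[c,c')$ the function which the induction hypothesis provides for $c'$ (and $u\restriction c'$). Every member of $E\cap\delta$ lies strictly inside one of these intervals, so the result is low.

Let $\delta\in E$. The function $\xi\mapsto g_\delta(\xi)^\frown\langle0\rangle$ is low, because the system is descending. Given $u$, fix $\epsilon<\delta$ such that $u$ is below $g_\delta$ on $[\epsilon,\delta)$. Define $v\restriction\epsilon$ by the induction hypothesis, and for $\xi\geq\epsilon$ choose $v(\xi)$ strictly between $u(\xi)$ and $g_\delta(\xi)$.
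\end{proof}

\begin{definition}
Let $I$ be a linear order which embeds into some $\Lambda_\theta$. A condition $p\in\QQ_\beta(I)$ consists of a \emph{length} $\delta_p<\beta$, a \emph{support} $a_p\in[I]^{<\beta}$, and a low function $p_i$ on $\delta_p$ for each $i\in a_p$.

We let $q\leq p$ if $\delta_q\geq\delta_p$, $a_q\supseteq a_p$, $q_i\supseteq p_i$ for $i\in a_p$, and for every $\xi\in[\delta_p,\delta_q)$ the map $i\mapsto q_i(\xi)$ is strictly increasing on $a_p$.
\end{definition}

\begin{lemma}\label{lem:Q}\leavevmode
\begin{enumerate}
\item A generic filter for $\QQ_\beta(I)$ yields low functions $f_i$ on $\beta$, for $i\in I$, such that $f_i\lhd^*f_k$ whenever $i<k$.
\item $\QQ_\beta(I)$ is $\beta^+$-c.c.
\item For $\rho<\beta$, the conditions of length greater than $\rho$ form a dense open set, in which the union of a decreasing sequence of length at most $\rho$ is a lower bound.
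\item Let $t\in I$ and $I'=\{i\in I\mid i\leq t\}$. If $H\subseteq\QQ_\beta(I)$ is generic, then $H\cap\QQ_\beta(I')$ is generic for $\QQ_\beta(I')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:room}, any index can be added to a support. To extend $p$ to length $\delta$, take a low $u$ on $\delta$ and an order embedding $e\colon a_p\to\Lambda_\beta$, and let $q_i(\xi)=u(\xi)^\frown e(i)$ for $\xi\in[\delta_p,\delta)$.

(2) Two conditions of the same length which agree on their common support are compatible. Apply the $\Delta$-system lemma.

(3) We only need to check that the functions in the union are low. If the supremum $\delta$ of the lengths is attained, this is clear. Otherwise $\cf\delta\leq\rho<\delta$, so $\delta\notin E$ and there is no requirement at $\delta$.

(4) Restricting common extensions to $I'$ shows that $H\cap\QQ_\beta(I')$ is a filter. Let $D\subseteq\QQ_\beta(I')$ be dense and let $p\in\QQ_\beta(I)$. We may assume that $t\in a_p$. Take $q\in D$ below $p\restriction I'$, and a low $v$ on $\delta_q$ which is pointwise above $q_t$. For each $\xi\in[\delta_p,\delta_q)$, embed $a_p\setminus I'$ into the interval $(q_t(\xi),v(\xi))$ by Lemma \ref{lem:interval}. Use these values to extend the functions $p_i$ for $i\in a_p\setminus I'$. Together with $q$, they form a common extension of $p$ and $q$.
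\end{proof}

Return to $V$. Let $\PP=\PP_\kappa$ be the Easton support iteration which forces at each $\beta\in E\cap\kappa$ with $\QQ_\beta(\Lambda_{\beta^+})$, and lets $g_\beta$ be the generic function with the largest index, $f_\emptyset$. By Lemma \ref{lem:Q}(1), this continues the descending system.

The other assumption which we made is maintained by the usual analysis of Easton iterations \cite{Cummings}. For $\alpha\in E$, the forcing $\PP_\alpha$ is $\alpha$-c.c.\ and has size at most $\alpha$. By Lemma \ref{lem:Q}(3), for every $\rho<\alpha$ the iteration from stage $\alpha$ on has a dense subset which is closed under decreasing sequences of length at most $\rho$. So the members of $E$ remain inaccessible.

Let $\lambda=\kappa^+$ and $J=\Lambda_\lambda$. At $\kappa$ we will use a longer order, which has cofinally many initial segments isomorphic to $J$. The existence of this order is the reason for using finite sequences rather than ordinals.

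\begin{lemma}\label{lem:I}
There is a suborder $I$ of $\Lambda_{\lambda^+}$ which is the increasing union of initial segments $I_\eta$, $\eta<\lambda^+$, with the following property. For every $\eta$ there is an isomorphism from $J$ onto $I_{\eta+1}$ which maps the cone of $\langle0\rangle$ onto $I_\eta$.
\end{lemma}
\begin{proof}
The order $J$ is the sum of $\lambda$ copies of itself, followed by a point. If $\rho<\lambda$ then $\rho+\lambda=\lambda$, so the sum of $\rho+1$ copies of $J$ is also isomorphic to $J$.

For $\xi<\lambda^+$, let $J_\xi$ be a single point if $\cf\xi=\lambda$, and a copy of $J$ otherwise. Let $I=\sum_{\xi<\lambda^+}J_\xi$, placing $J_\xi$ inside the cone of $\langle\xi\rangle$, and let $I_\eta=\sum_{\xi\leq\eta}J_\xi$.

We show by induction on $\eta$ that $\sum_{\zeta\leq\xi\leq\eta}J_\xi\cong J$ whenever $\zeta\leq\eta$ and $\cf\zeta\neq\lambda$. The case $\eta=\zeta$ is trivial, and the successor step uses $J+J\cong J$. Let $\eta>\zeta$ be a limit of cofinality $\rho$. Take an increasing continuous sequence $\langle\eta_\nu\mid\nu<\rho\rangle$ cofinal in $\eta$, such that $\eta_0=\zeta$ and each $\eta_{\nu+1}$ is a successor. No $\eta_\nu$ has cofinality $\lambda$, so the sum over each $[\eta_\nu,\eta_{\nu+1})$ is a copy of $J$. The whole sum consists of $\rho$ copies of $J$ followed by $J_\eta$, and this is isomorphic to $J$ both when $\rho<\lambda$ and when $\rho=\lambda$.

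Thus $I_\eta$ and $I_{\eta+1}\setminus I_\eta$ are copies of $J$. So are the cone of $\langle0\rangle$ and its complement in $J$.
\end{proof}

Let $G\subseteq\PP$ be generic, and let $j\colon V\to M$ be the ultrapower by $U$. The next proof adapts Magidor's method of partial master conditions \cite{Magidor}, which is also used in \cite{CGHS}. Our coordinates are not independent, so we carry along a second condition which reserves values for the coordinates that have not yet been used.

\begin{lemma}\label{lem:lift}
Let $h\subseteq\QQ_\kappa(J)$ be generic over $V[G]$. Let $h_0\subseteq\QQ_\kappa(J)$ be the generic filter obtained by restricting $h$ to the cone of $\langle0\rangle$ and renaming each index $\langle0\rangle^\frown i$ as $i$. Then, in $V[G][h]$, the embedding $j$ extends to an elementary embedding of $V[G][h_0]$ into a transitive class.
\end{lemma}
\begin{proof}
Work in $V[G][h]$. Recall that $|j(\lambda)|=\lambda$ and that $j[\lambda]$ is cofinal in $j(\lambda)$. The first $\kappa+1$ stages of $j(\PP)$ form $\PP*\dot\QQ_\kappa(J)$. This forcing is $\lambda$-c.c., so $M[G][h]$ is closed under $\kappa$-sequences. In $M[G][h]$, the rest of $j(\PP)$ is $j(\kappa)$-c.c., has size $j(\kappa)$, and has a dense $\lambda$-closed subset. We can therefore meet all its maximal antichains in $\lambda$ steps. This gives a lift
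\[ j\colon V[G]\to M^*=M[G][h][G_{tail}], \]
and $M^*$ is closed under $\kappa$-sequences.

Let $\langle f_i\mid i\in J\rangle$ be the functions added by $h$, and let $f^0_i=f_{\langle0\rangle^\frown i}$ be those added by $h_0$. In $M^*$, consider the two forcing notions
\[ \QQ^*=j(\QQ_\kappa(J))=\QQ_{j(\kappa)}(j(J)),\qquad \mathbb R=\QQ_{j(\kappa)}(J). \]
The descending system of $M^*$ has $g_\kappa=f_\emptyset$, and $f^0_i\lhd^*f_\emptyset$. So each $f^0_i$ is low in $M^*$. As $\lambda<j(\kappa)$, the sequence $m=\langle f^0_i\mid i\in J\rangle$ is a condition in $\mathbb R$, of length $\kappa$ and with support $J$.

Call $(q,r)\in\QQ^*\times\mathbb R$ \emph{matched} if $r\leq m$, $\delta_q=\delta_r>\kappa$, and $q_{j(i)}=r_i$ for all $i\in J$ such that $j(i)\in a_q$. There are matched pairs with $a_q=\emptyset$. By Lemma \ref{lem:Q}(3) and the closure of $M^*$, the union of a decreasing sequence of fewer than $\lambda$ matched pairs is a matched pair.

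\begin{claim}
If $(q,r)$ is matched and $\mathcal A\in M^*$ is a maximal antichain of $\QQ^*$, then there is a matched $(q',r')\leq(q,r)$ such that $q'$ extends a member of $\mathcal A$.
\end{claim}
\begin{proof}
In $M^*$ we have $|\mathcal A|\leq j(\kappa)$. So there is $\xi<\lambda$ such that, for $b=\Lambda_{\xi+1}$, the supports of $q$ and of all members of $\mathcal A$ are contained in $j(b)$. Since $|b|\leq\kappa$, we have $j\restriction b\in M$, and the following construction takes place in $M^*$.

Extend $q$, keeping its length, by putting $r_i$ at the index $j(i)$ for every $i\in b$. Let $q'$ extend both the resulting condition and a member of $\mathcal A$. Both of these have supports inside $j(b)$, so after discarding indices we may assume that $a_{q'}\subseteq j(b)$. Thus $j(i)\in a_{q'}$ if and only if $i\in b$.

Let $\zeta\in[\delta_q,\delta_{q'})$. The map $i\mapsto q'_{j(i)}(\zeta)$ is strictly increasing on $b$. Every member of $J\setminus b$ has the form $s^\frown\langle\nu\rangle^\frown u$ with $s\in b$ and $\nu>\xi$. It therefore lies between $s^\frown\langle\xi\rangle$ and $s$, which are consecutive members of $b$. Applying Lemma \ref{lem:interval} to each such pair, we extend our map to a strictly increasing $e_\zeta\colon J\to\Lambda_{j(\kappa)}\setminus\{\emptyset\}$.

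For $i\in J$, extend $r_i$ by setting $r'_i(\zeta)=e_\zeta(i)$. The new values are $\unlhd$ those of the low function $q'_\emptyset$, so $r'_i$ is low. Hence $r'\leq r$, and $(q',r')$ is matched.
\end{proof}

In $M^*$, the forcing $\QQ^*$ has $j(\lambda)$ maximal antichains. So the claim gives a decreasing $\lambda$-sequence of matched pairs whose first coordinates generate an $M^*$-generic filter $h^*\subseteq\QQ^*$.

By Silver's lifting criterion, it remains to verify that $j[h_0]\subseteq h^*$. Let $p\in h_0$. The condition $j(p)$ has length $\delta_p$ and support $j[a_p]$, and $j(p)_{j(i)}=p_i$. By genericity, some pair $(q,r)$ in our sequence has $j[a_p]\subseteq a_q$. For $i\in a_p$ we have $q_{j(i)}=r_i\supseteq f^0_i\supseteq p_i$. The map $i\mapsto r_i(\zeta)$ is strictly increasing on $a_p$ for $\zeta\in[\delta_p,\kappa)$ because $p\in h_0$, and for $\zeta\in[\kappa,\delta_q)$ because $r\leq m$. So $q\leq j(p)$.
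\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be as in Lemma \ref{lem:I}, let $H\subseteq\QQ_\kappa(I)$ be generic over $V[G]$, and let $W=V[G][H]$. By Lemma \ref{lem:Q}, in $W$ the cardinal $\kappa$ is inaccessible, all larger cardinals are preserved, and there are no new $\mu$-sequences of ordinals. The generic functions are distinct, so a count of names gives $2^\kappa=\kappa^{++}$. Lemma \ref{lem:bound} shows that $S\cap[\kappa,\kappa^{++})\neq\emptyset$.

Let $N=L_\alpha[A]\in W$, where $\kappa\leq\alpha<\kappa^{++}$. Each $I_\eta$ has a largest element, so $H_\eta=H\cap\QQ_\kappa(I_\eta)$ is generic by Lemma \ref{lem:Q}(4). Since $N$ is coded by a subset of $\lambda$, the chain condition gives $\eta<\lambda^+$ with $N\in V[G][H_\eta]$. Pull $H_{\eta+1}$ back to a generic $h\subseteq\QQ_\kappa(J)$ by the isomorphism of Lemma \ref{lem:I}. Then $V[G][h_0]=V[G][H_\eta]$, and by Lemma \ref{lem:lift} the embedding $j$ extends to this model inside $W$.

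Now $j\restriction N\colon N\to j(N)$ is an elementary embedding into a transitive model. It moves $\kappa$ if $\alpha>\kappa$, and its target is taller than $N$ if $\alpha=\kappa$. So $N$ is not maximal.
\end{proof}

By Theorem \ref{thm:zfc}, the ordinal which we obtained lies strictly between $\kappa^+$ and $\kappa^{++}$.

\begin{question}
Can a cardinal belong to $S\setminus\Spec$?
\end{question}

\section{The generically absolute spectra}
Following \cite[Definition 21]{BH}, a cardinal $\kappa$ is \emph{virtually strong}, or \emph{remarkable}, if for all $\gamma,\delta\geq\kappa$ there is a transitive $M\supseteq V_\delta$ such that $\Col(\omega,V_\gamma)$ adds an elementary $j\colon V_\gamma\to M$ with $\crit j=\kappa$ and $j(\kappa)\geq\delta$. The Levy collapse of such a cardinal forces $\Spec^*=\omega_1$ \cite[Theorem 22]{BH}. We prove the matching lower bound, even from a weaker assumption.

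For an ordinal $\kappa$, let $\theta(\kappa)$ be the least inaccessible cardinal of $L$ above $\kappa$, or $\Ord$ if there is none. In both cases $L_{\theta(\kappa)}\models\ZFC$.

\begin{theorem}\label{thm:remarkable}
If $\Spec^*$ is a set, then some $\kappa$ is remarkable in $L_{\theta(\kappa)}$. If $\Spec^*=\omega_1$, then this holds for $\kappa=\omega_1^V$. Consequently, both hypotheses are equiconsistent with a remarkable cardinal.
\end{theorem}
\begin{proof}
Let us say that $\kappa$ is \emph{$\lambda$-critical}, for $\lambda>\kappa$, if some generic extension has an elementary $j\colon L_\lambda\to L_\beta$ with critical point $\kappa$. By restricting $j$, we see that $\kappa$ is then $\lambda'$-critical for all $\lambda'\in(\kappa,\lambda)$. If $\lambda$ is a cardinal of $L$, then $\kappa$ is inaccessible in $L$. Indeed, it is regular in $L_\lambda$ and hence in $L$, and if $\kappa=(\nu^+)^L$ then $L_\beta$ would contain a map from $\nu$ onto $\kappa$.

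The following lemma is a variant of results of Nielsen and Welch \cite{NielsenWelch} on virtually measurable cardinals, and of Wilson \cite{Wilson} on weakly remarkable cardinals.

\begin{lemma}\label{lem:critical}
If $\kappa$ is $\lambda$-critical for unboundedly many $\lambda<\theta=\theta(\kappa)$, then $\kappa$ is remarkable in $L_\theta$.
\end{lemma}
\begin{proof}
Recall that the existence of an elementary embedding from a countable structure into a given structure, with some values prescribed, is absolute, since it amounts to the ill-foundedness of a tree \cite[Lemma 2.6]{BGS}.

Given $\gamma,\delta\in[\kappa,\theta)$, take a cardinal $\lambda<\theta$ of $L$ such that $V^L_\gamma,V^L_\delta\in L_\lambda$. For some $\beta$, forcing with $\Col(\omega,\lambda)$ over $L$ adds an elementary $j\colon L_\lambda\to L_\beta$ with critical point $\kappa$. Since $L_\theta\prec_{\Sigma_1}L$, we may take $\beta<\theta$.

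The ordinal $j(\kappa)$ is inaccessible in $L_\beta$, and $\beta\geq\lambda$. If $j(\kappa)<\lambda$, it would be inaccessible in $L$, contrary to the choice of $\theta$. Thus $j(\kappa)\geq\lambda>\delta$, and $M=j(V^L_\gamma)$ is a transitive member of $L_\theta$ with $M\supseteq L_{j(\kappa)}\supseteq V^L_\delta$. Now apply absoluteness to $j\restriction V^L_\gamma$.
\end{proof}

Assume that $\Spec^*=\omega_1$, and let $\kappa=\omega_1^V$. Let $\nu\in[\kappa,\theta(\kappa))$ be a cardinal of $L$, and let $\lambda=(\nu^+)^L$. Let $A$ code a map from $\omega$ onto each non-zero ordinal below $\kappa$. In some generic extension there is a non-trivial elementary $j\colon L_\lambda[A]\to L_\beta[A']$, and it restricts to an elementary embedding of $L_\lambda$ into $L_\beta$.

By the choice of $A$, the map $j$ fixes all ordinals below $\kappa$. Suppose that it fixes all ordinals $\leq\nu$. Every ordinal of $L_\lambda$ has size at most $\nu$ there, so $j$ fixes all ordinals. Also, every ordinal of $L_\beta$ has size at most $\nu$ in $L$, so $\beta=\lambda$. This contradicts Lemma \ref{lem:trivial}. Hence $j$ has a critical point in $[\kappa,\nu]$. This point is inaccessible in $L$, so it equals $\kappa$. Thus $\kappa$ is $\lambda$-critical, and Lemma \ref{lem:critical} applies.

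Next, assume only that $\Spec^*$ is a set. It suffices to find $\kappa$ which is $\lambda$-critical for all $\lambda>\kappa$. If there is none, choose a cardinal $\lambda>\sup\Spec^*$ of cofinality $\omega$ such that each $\kappa<\lambda$ fails to be $\lambda'$-critical for some $\lambda'\in(\kappa,\lambda)$. Then no ordinal is $\lambda$-critical. Let $A\subseteq\lambda$ be cofinal of order type $\omega$, and let $j\colon L_\lambda[A]\to L_\beta[A']$ be elementary, in some generic extension. Then $j$ fixes all ordinals. By elementarity $A'$ is cofinal in $\beta$ and has order type $\omega$, so $A'=A$ and $\beta=\lambda$. By Lemma \ref{lem:trivial}, $j$ is trivial. This shows that $\lambda\in\Spec^*$, a contradiction.
\end{proof}

For $S^*$ there is an outright characterization. An inaccessible cardinal $\kappa$ is \emph{reflecting} if $V_\kappa\prec_{\Sigma_2}V$. These cardinals also measure the strength of $\Sigma^1_3$-absoluteness for set forcing, by a theorem of Feng, Magidor and Woodin \cite{FMW}, and the argument below is in the same spirit.

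\begin{theorem}\label{thm:reflecting}
$S^*=\omega_1$ if and only if $L_{\omega_1}[r]\prec_{\Sigma_2}L[r]$ for every real $r$. Consequently, $S^*=\omega_1$ is equiconsistent with a reflecting cardinal.
\end{theorem}
\begin{proof}
Here $\omega_1$ is always that of $V$, and so $L_{\omega_1}[r]\prec_{\Sigma_1}L[r]$.

Assume $\Sigma_2$-elementarity, and let $T$ witness $\alpha\in S^*$. Let $\psi(\beta,T)$ say that $\Col(\omega,\beta)$ forces $T$ to have a transitive model of height $\beta$. The existence of such a model is $\Sigma^1_1$ in $T$ and a code for $\beta$. So $\psi(\beta,T)$ holds exactly when such a model exists in some generic extension, and $\psi$ is absolute to transitive models of $\ZFC^-$. In particular, it is expressed by the same $\Sigma_1$ formula in $L[T]$ and in $L_{\omega_1}[T]$. The $\Sigma_2$ statement $\exists\xi\,\forall\beta>\xi\ \neg\psi(\beta,T)$ holds in $L[T]$, and therefore has a countable witness $\xi$. Since $\psi(\alpha,T)$ holds, $\alpha\leq\xi$.

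Conversely, suppose that $\Sigma_2$-elementarity fails for $r$. Every member of $L_{\omega_1}[r]$ is $\Sigma_1$-definable from $r$ and a countable ordinal. So there are a $\Sigma_2$ formula $\varphi$ and an infinite $\xi<\omega_1$ such that $\varphi(r,\xi)$ holds in $L[r]$ and fails in $L_{\omega_1}[r]$. Let
\[ C=\{\beta>\xi\mid \beta\text{ is a limit and }L_\beta[r]\models\neg\varphi(r,\xi)\}. \]
Then $\omega_1\in C$. Also $C$ is bounded, because a witness to $\varphi$ in $L[r]$ is a witness in every level which contains it.

There is $\Gamma$ such that $C=C_\Gamma$ in all generic extensions. Namely, use the coding of Lemma \ref{lem:coding}(2), list the digits of $r$ and of a well-order of $\omega$ of type $\xi$, and identify $\xi$ by an isomorphism with this well-order. By Lemma \ref{lem:sup}, $\sup C$ is an uncountable member of $S^*$.

For the last assertion, if $L_{\omega_1}\prec_{\Sigma_2}L$ then $\omega_1^V$ is a regular limit cardinal in $L$, so it is reflecting there. In the other direction, let $\kappa$ be reflecting and force with $\Col(\omega,<\kappa)$. Each real $r$ belongs to an extension by a forcing of size less than $\kappa$. There $\kappa$ is still reflecting, and by relativizing we get $L_\kappa[r]\prec_{\Sigma_2}L[r]$.
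\end{proof}

\section{Sharps and evasive ordinals}
In \cite[Theorem 31]{BH}, an uncountable ordinal $\alpha$ is excluded from $\Spec^*$ by means of an $\alpha$-Erd\H{o}s cardinal. Such a cardinal provides sharps for all subsets of $|\alpha|$, and this consequence is already enough.

\begin{theorem}\label{thm:sharps}
If $\alpha$ is uncountable and every subset of $|\alpha|$ has a sharp, then $\alpha\notin\Spec^*$. If every real has a sharp, then $S^*=\omega_1$.
\end{theorem}
\begin{proof}
If $r^\#$ exists then $L_{\omega_1}[r]\prec L[r]$, so the second statement follows from Theorem \ref{thm:reflecting}.

For the first, let $a\subseteq|\alpha|$ code $M=L_\alpha[A]$. Take a large regular $\chi$, a countable transitive $P$, and an elementary $\pi\colon P\to H(\chi)$ whose range contains $a$, $a^\#$ and $M$. Let $\pi(\bar a,\bar M)=(a,M)$. The preimage of the mouse $a^\#$ embeds into $a^\#$, so it is iterable and equals $\bar a^\#$. Hence $L[\bar a]$ satisfies the same formulas about $\bar a$ as $L[a]$ does about $a$.

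The embedding $\pi\restriction\bar M\colon\bar M\to M$ is non-trivial, since only $\bar M$ is countable. For a countable model, failure of maximality is $\Sigma^1_2$ in a code: it says that there is a non-surjective elementary embedding into a countable well-founded model. By Shoenfield's theorem, $L[\bar a]$ satisfies that $\Col(\omega,\bar M)$ forces $\bar M$ not to be maximal. So $L[a]$ satisfies the same about $M$, and $M$ is not maximal in the extension of $V$ by $\Col(\omega,M)$.
\end{proof}

For $R\in\{S^*,\Spec^*\}$, an ordinal is \emph{$R$-evasive} if it is not an uncountable member of $R$ in any generic extension \cite[Definition 35]{BH}.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item Every set of ordinals has a sharp.
\item Every ordinal is $\Spec^*$-evasive.
\item Every ordinal is $S^*$-evasive.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (1) is preserved by set forcing, so it implies (2) and (3) by Theorem \ref{thm:sharps}.

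The converse is \cite[Lemma 38]{BH}, and we recall the reason. If $X^\#$ does not exist, the covering lemma gives a singular cardinal $\nu>\sup X$ with $(\nu^+)^{L[X]}=\nu^+$. After forcing with $\Col(\omega,\nu)$, there is a real $r$ such that $\omega_1=\omega_1^{L[r]}$. The model $L_{\omega_1}[r]$ satisfies that every ordinal is countable, and so it witnesses $\omega_1\in S^*\cap\Spec^*$.
\end{proof}

\end{document}
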